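\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NWT}{\ensuremath{\mathbf{NWT}}}
\newcommand{\GHT}{\ensuremath{\mathbf{GHT}}}
\newcommand{\RCA}{\ensuremath{\mathbf{RCA}_0}}
\newcommand{\ACA}{\ensuremath{\mathbf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathbf{ATR}_0}}
\newcommand{\PCA}{\ensuremath{\boldsymbol{\Pi}^1_1\text{-}\mathbf{CA}_0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qt}{\tilde Q}
\newcommand{\Qom}{Q^{<\omega}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\tri}{\vartriangleleft}

\title[A short proof of Nash-Williams' theorem]{A short proof of
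Nash-Williams' theorem on transfinite sequences in $\mathbf{ATR}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03B30; Secondary 03F35, 06A07}
\keywords{Better-quasi-ordering, reverse mathematics, transfinite sequence}

\begin{document}

\begin{abstract}
We give a short proof, within \ATR, that the countable transfinite
sequences over a better-quasi-ordering are better-quasi-ordered by
embeddability. This yields Marcone's results that the theorem is provable
in \PCA\ and is not equivalent to it, as well as their recent improvement
by Pakhomov and Sold\`a. The proof needs no minimal bad arrays, no theory
of ideals, and not even Higman's lemma. The only substantial result it
quotes is the clopen Ramsey theorem.
\end{abstract}

\maketitle

A quasi-ordering is a well-quasi-ordering, or wqo, if every infinite
sequence in it has a term lying below a later term. Higman \cite{Hig}
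proved that the finite sequences over a wqo are wqo under embeddability.
For infinite sequences this fails, and Nash-Williams \cite{NW1,NW2}
obtained a positive result by passing to the narrower class of
better-quasi-orderings, or bqos: if $Q$ is bqo, then so is the class $\Qt$
of countable transfinite sequences over $Q$. As in \cite{Mar}, we write
\NWT\ for this theorem and \GHT\ for its restriction to finite sequences.

Reverse mathematics asks which set existence axioms such a theorem
requires. The main theorem of Marcone's paper \cite{Mar} is that \PCA\
proves \NWT. He derives \GHT\ from a locally minimal bad array lemma, which
is equivalent to \PCA, and then reaches \NWT\ through a sequence of arrays
of coded hereditarily indecomposable sequences. He also showed that \NWT\
does not imply \PCA, carried out the step from \GHT\ to \NWT\ in \ATR\ with
the help of $\omega$-models, and conjectured that \ATR\ proves \GHT.
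Towsner \cite{Tow} adapted the argument to a weaker minimality principle,
and Pakhomov and Sold\`a \cite{PS2} recently proved the conjecture. They
work in a set theory interpretable in \ATR, develop a theory of primes and
ideals in ordered monoids, and apply it to the transfinitely iterated
ideals of $\Qom$. \NWT\ then follows by Marcone's reduction.

Here we prove \NWT\ directly in \ATR. The result is thus known, and our
contribution is a proof that dispenses with the machinery just described.
It has two ingredients. The first is lemma~\ref{hier}, which lifts the bqo
property from the leaves of a well-founded hierarchy to the whole
hierarchy. We use it twice: for an alphabet of finite codes extending $Q$,
and for indecomposable sequences. The second is lemma~\ref{limit}, which
says that sequences of words over that alphabet have convergent
subsequences. The limit is simply a pattern that matches infinitely many of
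the words and cannot be reduced without losing this property. Given an
array of words, we take limits from the barrier down to the empty sequence.
The trivial inequality between the last limit and itself then propagates
back up to a good pair.

Several of the ideas are borrowed. The closest earlier work is \cite{PS2}.
From it we take the plan of attaching limits to the nodes of a barrier by a
Kleene--Brouwer recursion, the way a good pair is extracted from them, and
the use of two kinds of letters. Our patterns are the products of atoms
that describe ideals of words \cite{KP,GHKKS}, and their reduction is the
one used in the proofs of Higman's lemma by Murthy and Russell \cite{MR}
and, in another form, by Simpson \cite{SiHi}. For orderings of words in
which some letters can be reused see \cite{GHKKS,PS2,Cho}.
Lemma~\ref{hier} is a variant of the classical argument for iterated power
sets \cite{NW1,Lav}, which is applied to indecomposable sequences in
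\cite{PS1}. The splitting into indecomposable pieces follows
\cite{Lav,Mar}. The simplification comes from fixing the alphabet in
advance and choosing each limit by irreducibility, so that no ideal ever
has to be factored or classified, and from letting one lemma serve in both
halves of the proof.

Section~\ref{sub} lists what we use about subsystems of second order
arithmetic. Section~\ref{bqo} defines bqos and proves the lemma on
hierarchies, and section~\ref{seq} states \GHT\ and \NWT. We prove \GHT\ in
section~\ref{ght} and \NWT\ in section~\ref{nwt}.

\section{Subsystems of second order arithmetic}\label{sub}

Our reference is \cite{Sim}. The base system is \RCA. The system \ACA\ has
arithmetical comprehension, \ATR\ also allows arithmetical recursion along
any countable well-ordering, and \PCA\ has $\Pi^1_1$ comprehension. Each of
these four systems is strictly stronger than the one before it.

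We use three standard facts provable in \ACA\ \cite[III.7, V.1, V.2]{Sim}.
Every infinite finitely branching tree has an infinite path (K\"onig's
lemma). Arithmetical transfinite induction holds along every well-ordering.
The Kleene--Brouwer ordering $<_{KB}$ of a well-founded tree is a
well-ordering, in which each node comes after all its proper extensions.

Finite objects are coded by numbers, and the \emph{first} object with a
given property is the one with the smallest code. If a stage of a recursion
asks for an object that does not exist, a default value is assigned. In
each case an arithmetical induction shows that this never happens.
\emph{Almost all} means all but finitely many.

\section{Bqo theory}\label{bqo}

We identify subsets of $\N$ with their increasing enumerations, and write
$[\N]^{<\omega}$ and $[\N]^\omega$ for the finite and the infinite ones.
The initial segment relation is $\sqsubseteq$. The initial segment of $X$
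of length $k$ is $X[k]$, and $X^-$ is $X$ without its least element.

\begin{definition}
(\ACA) A set $B\subseteq[\N]^{<\omega}$ is a \emph{block} if
$\base(B)=\bigcup B$ is infinite and every infinite subset of $\base(B)$
has exactly one initial segment in $B$. It is a \emph{barrier} if moreover
no member of $B$ is a proper subset of another. We write $s\tri t$ if
$s\sqsubseteq u$ and $t\sqsubseteq u^-$ for some $u\in[\N]^{<\omega}$.

Let $(Q,\preceq)$ be a countable quasi-ordering. A \emph{$Q$-array} is a
map $f$ from a barrier to $Q$. It is \emph{good} if $f(s)\preceq f(t)$ for
some $s\tri t$ in its domain. $Q$ is \emph{bqo} if all $Q$-arrays are good.
\end{definition}

The barrier of singletons shows that a bqo is wqo, and so has no infinite
strictly descending sequence. When proving that an array is good we may
renumber the base of its barrier and assume that it is $\N$.

\begin{theorem}[clopen Ramsey theorem]\label{ramsey}
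(\ATR) If a block $B$ is partitioned into two parts, there is an infinite
$H\subseteq\base(B)$ such that $\{s\in B\mid s\subseteq H\}$ lies in one of
them.
\end{theorem}
\begin{proof}
See \cite[section V.9]{Sim}.
\end{proof}

\begin{definition}
(\ACA) A \emph{continuous map} $F$ on $[\N]^\omega$ is given by a block $B$
with base $\N$ and a function $g$ on $B$. Its value $F(X)$ is $g(s)$, where
$s$ is the initial segment of $X$ in $B$.
\end{definition}

\begin{remark}\label{cont}
An algorithm that reads $X$, consults some fixed sets, and halts for every
$X$ defines a continuous map. Indeed, take for $B$ the
$\sqsubseteq$-minimal nonempty $s$ on which it halts without reading beyond
$s$. Also, an array whose barrier has base $\N$ gives a continuous map $F$,
and it is good as soon as $F(X)\preceq F(X^-)$ for some $X$.
\end{remark}

\begin{lemma}\label{prod}
(\ATR) Let $Q$ be a countable bqo, and let $G:[\N]^\omega\to Q$ and
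$M:[\N]^\omega\to\N$ be continuous. Then some $X$ satisfies
$G(X)\preceq G(X^-)$ and $M(X)\le M(X^-)$.
\end{lemma}
\begin{proof}
Take a block $B$ whose members determine both $G(X)$ and the truth value of
$M(X)\le M(X^-)$. Applying theorem~\ref{ramsey} twice, find an infinite $H$
such that the members of $B'=\{s\in B\mid s\subseteq H\}$ agree on this
truth value and on whether they have a proper subset in $B$. The inequality
must hold, since otherwise $M(H)>M(H^-)>\cdots$. A shortest member of $B'$
has no proper subset in $B$, so none has, and $B'$ is a barrier. Thus $G$
gives a $Q$-array on $B'$, which has a good pair $s\tri t$. Any infinite
$X\subseteq H$ beginning with $s\cup t$ is as required.
\end{proof}

\begin{definition}\label{hierdef}
(\ACA) Let $(P,\le)$ be a countable quasi-ordering in which some elements
are \emph{marked} and each $p$ is assigned a nonempty set
$\ch(p)\subseteq P$ of \emph{children}. Call $p$ a \emph{leaf} if
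$\ch(p)=\{p\}$. Write $p\le^+r$ if
\begin{itemize}
\item $r$ is marked whenever $p$ is, and
\item every child of $p$ is $\le$ some child of $r$.
\end{itemize}
We call $P$ a \emph{hierarchy} if the following hold.
\begin{enumerate}
\item[(H1)] Every infinite sequence in which each term is followed by one
of its children reaches a leaf.
\item[(H2)] Leaves, and children of unmarked elements, are unmarked.
\item[(H3)] $p\le^+r$ implies $p\le r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{hier}
(\ATR) A hierarchy whose leaves form a bqo is bqo.
\end{lemma}
\begin{proof}
Let $c(p,r)$ be the first child of $p$ that is below no child of $r$, or
the first child of $p$ if there is no such child. Given a continuous
$F_0:[\N]^\omega\to P$, put
$$F_{k+1}(X)=c\bigl(F_k(X),F_k(X^-)\bigr).$$
By (H1) the sequence $F_0(X),F_1(X),\dots$ reaches a leaf $G(X)$ and stays
there. By (H2) there is a number $M(X)$ such that $F_k(X)$ is marked
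exactly when $k<M(X)$. The maps $G$ and $M$ are continuous by
remark~\ref{cont}, so lemma~\ref{prod} gives $X$ with $G(X)\le G(X^-)$ and
$M(X)\le M(X^-)$.

Then $F_k(X)\le F_k(X^-)$ for all large $k$. Suppose that
$F_{k+1}(X)\le F_{k+1}(X^-)$. The right side is a child of $F_k(X^-)$, so
by the definition of $c$ every child of $F_k(X)$ is below a child of
$F_k(X^-)$. Together with $M(X)\le M(X^-)$ this says that
$F_k(X)\le^+F_k(X^-)$, and (H3) gives $F_k(X)\le F_k(X^-)$. By downward
induction $F_0(X)\le F_0(X^-)$.
\end{proof}

\section{Transfinite sequences}\label{seq}

\begin{definition}
(\RCA) Let $(Q,\preceq)$ be a countable quasi-ordering. $\Qt$ is the class
of maps $\sigma$ from a countable well-ordering $\lh(\sigma)$ to $Q$, and
$\Qom$ is the set of finite sequences over $Q$. An \emph{embedding} of
$\sigma$ in $\tau$ is a strictly increasing $e:\lh(\sigma)\to\lh(\tau)$
with $\sigma(\gamma)\preceq\tau(e(\gamma))$ for all $\gamma$. We write
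$\sigma\le\tau$ if there is one.
\end{definition}

\begin{definition}
(\RCA) \GHT\ states that $\Qom$ is bqo for every countable bqo $Q$. \NWT\
states that $\Qt$ is bqo for every countable bqo $Q$: that is, for every
family $\langle f(s):s\in B\rangle$ of elements of $\Qt$ indexed by a
barrier, there are $s\tri t$ in $B$ with $f(s)\le f(t)$.
\end{definition}

\section{\ATR\ proves \GHT}\label{ght}

Fix a nonempty countable bqo $Q$ and a countable well-ordering $W$. We
extend $Q$ to an alphabet $A$ in which each new letter is a finite code for
a set of earlier letters.

\begin{definition}\label{alph}
(\ATR) The elements of $Q$ are unmarked leaves, ordered by $\preceq$. By
recursion on $\alpha\in W$ we add a set $A_\alpha$ of new letters to
$A_{<\alpha}=Q\cup\bigcup_{\beta<\alpha}A_\beta$. Its members are the
triples $x=(\alpha,\varepsilon,E)$, with $\varepsilon\in\{0,1\}$ and
$E\subseteq A_{<\alpha}$ finite, for which the set
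$$\ch(x)=\{a\in A_{<\alpha}\mid
(\varepsilon=1\text{ or $a$ is unmarked})\text{ and }
e\nleq a\text{ for all }e\in E\}$$
is nonempty. Such an $x$ is marked if and only if $\varepsilon=1$. We order
$A_{<\alpha}\cup A_\alpha$ by the relation $\le^+$, comparing children in
$A_{<\alpha}$. Finally, $A=Q\cup\bigcup_{\alpha\in W}A_\alpha$.
\end{definition}

\begin{lemma}\label{Abqo}
(\ATR) $A$ is a bqo in which $\le$ and $\le^+$ coincide.
\end{lemma}
\begin{proof}
The two relations coincide on $Q$. Suppose that $A_{<\alpha}$ is a
quasi-ordering on which they coincide. Then the relation defined at stage
$\alpha$ is reflexive and transitive, and extends the previous one. It
coincides with its own $\le^+$, because all children lie in $A_{<\alpha}$.
By transfinite induction $A$ is a quasi-ordering on which $\le$ and $\le^+$
coincide. Conditions (H1) and (H2) hold by construction and the set of
leaves is $Q$, so lemma~\ref{hier} applies.
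\end{proof}

A \emph{word} is a finite sequence over $A$. We read words also as
patterns: a marked letter stands for any number of its children, and an
unmarked letter for at most one.

\begin{definition}
(\ATR) For a letter $x$, let $L(x)$ be the set of all words over $\ch(x)$
if $x$ is marked, and the set of those of length at most $1$ otherwise. For
a word $w=x_0\dots x_{k-1}$ let
$$L(w)=\{u_0\dots u_{k-1}\mid u_i\in L(x_i)\text{ for all }i<k\}.$$
For words $u$ and $v$, write $u\le v$ if there is a nondecreasing
$h:\lh(u)\to\lh(v)$ such that $u(i)\le v(h(i))$ for all $i$, and every $j$
with $v(j)$ unmarked has at most one preimage.
\end{definition}

A letter below an unmarked letter is unmarked, so this relation is a
quasi-ordering. It is compatible with concatenation, and on $\Qom$ it is
embeddability. Every $L(w)$ contains the empty word.

\begin{lemma}\label{sim}
(\ATR) If $w\le w'$ and $u\in L(w)$, then $u\le u'$ for some $u'\in L(w')$.
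\end{lemma}
\begin{proof}
Let $h$ witness $w\le w'$, and write $u=u_0\dots u_{k-1}$ with
$u_i\in L(w(i))$. Since $w(i)\le^+w'(h(i))$, we can replace each letter of
$u_i$ by a child of $w'(h(i))$ above it. This gives a word $u'\ge u$. If
$w'(j)$ is unmarked, then $j$ has at most one preimage $i$, and $w(i)$ is
unmarked, so $w'(j)$ contributes at most one letter to $u'$. Hence
$u'\in L(w')$.
\end{proof}

A \emph{reduct} of a word over $A_\alpha$ is obtained by replacing one
occurrence of a letter $x$ by a possibly empty word over $A_\alpha$ whose
letters are all strictly below $x$.

\begin{lemma}\label{avoid}
(\ATR) Let $w$ be a word over $A_\alpha$ and let $v\in L(w)$. Then
$\{u\in L(w)\mid v\nleq u\}$ is covered by finitely many sets $L(w')$ with
$w'$ a reduct of $w$.
\end{lemma}
\begin{proof}
Factor $v$ and $u$ according to the letters of $w$. If $v\nleq u$, then
$v_i\nleq u_i$ for some pair of corresponding factors, and $v_i$ is
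nonempty. So it suffices to treat a single letter
$w=x=(\alpha,\varepsilon,E)$ and a word $v=a_1\dots a_m\in L(x)$ with
$m\ge1$. Put
$$x_j=(\alpha,\varepsilon,E\cup\{a_j\}),\qquad y=(\alpha,0,E),\qquad
w'=x_1\,y\,x_2\,y\cdots y\,x_m,$$
reading a triple without children as the empty word. The children of $x_j$
and of $y$ are children of $x$. We have $x_j<x$, because $a_j$ is below no
child of $x_j$. If $y$ occurs then $m>1$, so $x$ is marked and $y<x$. Thus
$w'$ is a reduct of $x$.

We show, by downward induction on $j$, that if $u\in L(x)$ and
$a_j\dots a_m\nleq u$, then $u\in L(x_j\,y\cdots y\,x_m)$. If no letter of
$u$ is above $a_j$, then $u\in L(x_j)$ and we are done. Otherwise write
$u=u'bu''$, where $b$ is the leftmost letter with $a_j\le b$. Then
$u'\in L(x_j)$ and $j<m$. If $b$ is unmarked, then $b\in L(y)$ and
$a_{j+1}\dots a_m\nleq u''$. If $b$ is marked, it can be used repeatedly,
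so $a_{j+1}\dots a_m\nleq bu''$. The induction hypothesis, applied to $u''$
or to $bu''$, completes the proof.
\end{proof}

\begin{definition}
(\ATR) A sequence of words $u_n$ \emph{converges to $w$ along} an infinite
set $Z$ if
\begin{enumerate}
\item $u_n\in L(w)$ for almost all $n\in Z$, and
\item for each $v\in L(w)$, we have $v\le u_n$ for almost all $n\in Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{limit}
(\ATR) Let $Y$ be infinite and let $\langle u_n:n\in Y\rangle$ be a
sequence of words over $A_{<\alpha}$. There is a word $w$ over $A_\alpha$
such that $Y_w=\{n\in Y\mid u_n\in L(w)\}$ is infinite and the $u_n$
converge to $w$ along $Y_w$.
\end{lemma}
\begin{proof}
There is no infinite sequence of words each of which is followed by a
reduct. Indeed, joining every replaced occurrence of a letter to the
occurrences that replace it would produce an infinite, finitely branching
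forest with finitely many roots. K\"onig's lemma would then give a strictly
descending sequence in $A$, contrary to lemma~\ref{Abqo}.

The one-letter word $w=(\alpha,1,\emptyset)$ has $Y_w=Y$. Starting from it
and passing to reducts, we therefore reach a word $w$ such that $Y_w$ is
infinite but $Y_{w'}$ is finite for every reduct $w'$ of $w$. For each
$v\in L(w)$ the set $\{n\in Y_w\mid v\nleq u_n\}$ is then finite, by
lemma~\ref{avoid}.
\end{proof}

\begin{theorem}\label{GHT}
\ATR\ proves \GHT.
\end{theorem}
\begin{proof}
Let $f:B\to\Qom$ be an array with $\base(B)=\N$, where $Q$ is a countable
bqo, which we may assume nonempty. The sets $s\in[\N]^{<\omega}$ with no
initial segment in $B$ form a well-founded tree $T$. Construct $A$ using
$W=(T,<_{KB})$.

We attach a word $w_s$ to every $s\in[\N]^{<\omega}$. If $s\notin T$, let
$w_s=f(r)$, where $r$ is the initial segment of $s$ in $B$. For $s\in T$ we
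define, by recursion along $W$, a word $w_s$ over $A_s$ and an infinite set
$Z_s$ that is almost contained in each earlier $Z_t$.

At stage $s$, the earlier sets $Z_t$ form a chain under almost inclusion.
So we can form an infinite set $Y$, lying above all entries of $s$ and
almost contained in each of them: its $k$-th element is the least number
that exceeds the entries of $s$ and the previous elements, and belongs to
every earlier $Z_t$ for which the code of $t$ is at most $k$. The words
$u_n=w_{s\conc n}$, for $n\in Y$, are already defined and are words over
$A_{<s}$. Let $w_s$ be the first word satisfying the conclusion of
lemma~\ref{limit} for them, and let $Z_s=Y_{w_s}$. Each stage is
arithmetical in the earlier ones, so \ATR\ suffices for this recursion.

The root $\langle\rangle$ is the last element of $W$. Hence, putting
$Z=Z_{\langle\rangle}$,
\begin{equation}\label{conv}
\text{for every $s$, the words $w_{s\conc n}$ converge to $w_s$ along $Z$.}
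\end{equation}
For $s\notin T$ this holds because $w_{s\conc n}=w_s$ and $L(w_s)$ is the
set of subsequences of $w_s$.

We now choose $n_0<n_1<\cdots$ in $Z$ so that for each $k$, writing
$s=\langle n_0,\dots,n_{k-1}\rangle$ and $t=\langle n_1,\dots,n_k\rangle$,
\begin{equation}\label{inv}
w_s\le w_t\qquad\text{and}\qquad w_{s\conc n_k}\in L(w_s).
\end{equation}
For $k=0$ both $s$ and $t$ are empty, and by \eqref{conv} almost any
$n_0\in Z$ will do. Given \eqref{inv} for $k$, lemma~\ref{sim} provides
$v\in L(w_t)$ with $w_{s\conc n_k}\le v$. By \eqref{conv}, applied to $t$
and to $s\conc n_k$, almost all $n\in Z$ satisfy
$$w_{s\conc n_k}\le v\le w_{t\conc n}\qquad\text{and}\qquad
w_{s\conc n_k\conc n}\in L(w_{s\conc n_k}).$$
Let $n_{k+1}$ be the least such $n>n_k$.

Put $X=\{n_0,n_1,\dots\}$, and let $r,r'\in B$ be initial segments of $X$
and $X^-$, so that $r\tri r'$. For large $k$, \eqref{inv} gives
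$f(r)=w_{X[k]}\le w_{X^-[k]}=f(r')$. Hence $f$ is good.
\end{proof}

\section{\ATR\ proves \NWT}\label{nwt}

Fix a countable bqo $Q$ and a single sequence $\sigma\in\Qt$. An
\emph{interval} is a set
$[\alpha,\beta)=\{\gamma\mid\alpha\le\gamma<\beta\}$ with
$\alpha\le\beta\le\lh(\sigma)$. It is coded by the pair $(\alpha,\beta)$,
and $\beta$ is its \emph{right end}. We write $I\le J$ if
$\sigma\restriction I$ embeds in $\sigma\restriction J$. A \emph{sum}
$I_0+I_1+\cdots$ is the union of a finite or infinite sequence of
consecutive intervals. The next lemma uses the canonical embedding of
\cite{Mar}.

\begin{lemma}\label{greedy}
(\ATR) The relation $\le$ on intervals exists as a set, together with a
family of embeddings $e_{IJ}$ witnessing all its instances.
\end{lemma}
\begin{proof}
Define all the $e_{IJ}$ by one recursion along $\lh(\sigma)$. For
$\gamma\in I$, let $e_{IJ}(\gamma)$ be the least $\delta\in J$ that exceeds
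all earlier values of $e_{IJ}$ and satisfies
$\sigma(\gamma)\preceq\sigma(\delta)$, and leave it undefined if there is
none. If $e$ is any embedding of $I$ in $J$, transfinite induction shows
that $e_{IJ}(\gamma)$ is defined and at most $e(\gamma)$. So $I\le J$ if
and only if $e_{IJ}$ is total on $I$.
\end{proof}

All the notions below are arithmetical in this relation.

\begin{definition}
(\ATR) A \emph{tail} of $J$ is a nonempty final segment of $J$. A
subinterval of $J$ is \emph{bounded} if its right end belongs to $J$. A
nonempty interval is \emph{indecomposable} if it embeds in each of its
tails. An interval \emph{splits} if it is a finite, possibly empty, sum of
indecomposable intervals. $J$ \emph{absorbs} $I$ if for every $\gamma\in J$
there is $\delta\ge\gamma$ in $J$ with $I\le[\gamma,\delta)$.
\end{definition}

\begin{lemma}\label{glue}
(\ATR)
\begin{enumerate}
\item If a nonempty interval $J$ absorbs every term of $I=I_0+I_1+\cdots$,
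then $I\le J$.
\item An indecomposable $J$ absorbs every interval that embeds in a bounded
subinterval of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose $\gamma_0\le\gamma_1\le\cdots$ in $J$ recursively so that
$I_n\le[\gamma_n,\gamma_{n+1})$, and take the union of the embeddings given
by lemma~\ref{greedy}. For (2), let the subinterval have right end
$\delta\in J$. An embedding $e$ of $J$ in its tail starting at $\gamma$
maps the subinterval into $[\gamma,e(\delta))$.
\end{proof}

Let $P$ be the set of indecomposable intervals all of whose subintervals
split. Any indecomposable subinterval of a member of $P$ is again in $P$.

\begin{lemma}\label{Pbqo}
(\ATR) $P$ is bqo.
\end{lemma}
\begin{proof}
We make $P$ a hierarchy. The singletons are the leaves. They are unmarked,
and they form a bqo because $Q$ is one. Any other $J\in P$ has no last
element, since it cannot embed in a singleton. We mark it, and take as its
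children its bounded indecomposable subintervals, among which is
$\{\min J\}$. These have smaller right ends than $J$, so (H1) holds, and
(H2) is clear.

For (H3), let $I\le^+J$. If $J$ is a singleton, then $I$ is unmarked and
hence also a singleton, so $I\le J$. If $J$ is marked, it absorbs every
child of $I$ by lemma~\ref{glue}(2). Moreover $I$ is a sum of children of
$I$. This is trivial for a singleton, and otherwise we cut $I$ along a
cofinal $\omega$-sequence and split each piece. So $I\le J$ by
lemma~\ref{glue}(1). Now apply lemma~\ref{hier}.
\end{proof}

\begin{lemma}\label{split}
(\ATR) Every interval splits.
\end{lemma}
\begin{proof}
Let $I=[\alpha,\beta)$ be a counterexample with $\beta$ least. Then $I$ is
nonempty. It has no last element $\gamma$, since $[\alpha,\gamma)$ splits
and $\{\gamma\}$ is indecomposable. Cut $I$ along a cofinal
$\omega$-sequence and split each piece. This gives an infinite sum
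$I=I_0+I_1+\cdots$, whose terms lie in $P$ by the minimality of $\beta$.

There is $k$ such that each $I_n$ with $n\ge k$ embeds in infinitely many
$I_m$. Otherwise we could extract an infinite subsequence in which no term
embeds in a later one, contrary to lemma~\ref{Pbqo}. Every tail of
$J=I_k+I_{k+1}+\cdots$ then absorbs each $I_n$ with $n\ge k$, so $J$ is
indecomposable by lemma~\ref{glue}(1). Thus $I=I_0+\dots+I_{k-1}+J$ splits,
a contradiction.
\end{proof}

\begin{theorem}\label{main}
\ATR\ proves \NWT.
\end{theorem}
\begin{proof}
Let $Q$ be a countable bqo, and let $\langle f(s):s\in B\rangle$ be a
family in $\Qt$ indexed by a barrier. Concatenate the $f(s)$, in the order
of the codes of the $s$, into one sequence $\sigma$. Each $f(s)$ is then a
copy of the restriction of $\sigma$ to an interval. By lemma~\ref{split}
this interval is a finite sum of members of $P$. Let $g(s)\in P^{<\omega}$
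list the terms of the first such sum. By lemma~\ref{Pbqo} and
theorem~\ref{GHT} there are $s\tri t$ in $B$ with $g(s)\le g(t)$. The union
of the embeddings between the matched terms shows that $f(s)\le f(t)$.
\end{proof}

\begin{corollary}[Marcone \cite{Mar}]
\PCA\ proves \NWT, and \ATR\ does not prove that \NWT\ implies \PCA.
\end{corollary}
\begin{proof}
\PCA\ is a proper extension of \ATR, so both assertions follow from
theorem~\ref{main}.
\end{proof}

As noted in \cite{Mar,PS2}, the bound in theorem~\ref{main} is optimal. For
a one-element $Q$, \NWT\ implies that the countable well-orderings are wqo
under embeddability. Over \RCA\ this implies \ATR, by a theorem of Shore
\cite{Sho} whose proof was completed by Freund and Manca \cite{FM}.

\end{document}
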